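\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,times,amsmath,amssymb,amsthm,longtable}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\htop}{h_{\mathrm{top}}}
\numberwithin{equation}{section}

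\begin{document}
\title{Specification and Periodic Orbits\\ in Multidimensional Shifts of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract.}
We show that specification does not imply the existence of periodic points for
$\Z^d$ shifts of finite type when $d\ge5$. Specification is understood in the
sense of Lind and Schmidt: any number of admissible rectangular patterns, placed
anywhere at a fixed minimal distance from each other, occur together in one
configuration. In fact, every shift of finite type in these dimensions embeds in
one that has specification and no additional periodic points. We also construct
shifts of finite type with specification whose periodic points are dense, and yet
determine neither the entropy nor the measures of maximal entropy. Both results
rest on a rigidity property of systems of oriented walls in high dimension.}

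\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The subject of this paper is the relation between two basic features of a chaotic
system: the possibility of gluing pieces of orbits, known as specification, and
the abundance of periodic orbits. We study it for shifts of finite type (SFTs)
over~$\Z^d$, that is, for lattice systems with finitely many states per site and
translation-invariant hard constraints of finite range.

For $d=1$ the relation is classical. A subshift with specification also has the
periodic form of that property~\cite{Bert88,KLO16}. By the theorems of Bowen and
Sigmund~\cite{Bow71,Bow74,Sig74}, its periodic points then grow at the rate given
by the topological entropy, they equidistribute towards the measure of maximal
entropy, and periodic measures are dense among invariant measures.
Ruelle~\cite{Rue73} extended the description of the pressure by periodic points to
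$\Z^d$-actions, taking periodic specification as a hypothesis. It is natural to ask
when the periodicity in this hypothesis comes for free. Lind and
Schmidt~\cite{LS99} showed that it does for expansive actions by automorphisms of
compact abelian groups. For SFTs over~$\Z^2$, gluing with a bounded gap implies
that periodic points are dense~\cite{War94,Lig03,BPS10}. The planar argument closes
up one direction by gluing and the other by the pigeonhole principle, and it breaks
down for $d\ge3$. Whether gluing forces an SFT to have periodic points in those
dimensions is a long-standing question; see~\cite[Section~9]{HM10},
\cite{CC12,Hoc25}, and Remark~\ref{r:SI} below.

We now fix the terminology. A \emph{box} is a product of $d$ non-empty intervals
of~$\Z$, finite or not. Distances are taken in the $\ell^\infty$ norm. A point of a
subshift~$X$ is \emph{periodic} if its orbit is finite, and a \emph{periodic
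measure} is the uniform measure on such an orbit. For a subgroup
$\Gamma\subset\Z^d$, we write $\Fix_\Gamma(X)$ for the set of points fixed
by~$\Gamma$. Our gluing condition is the following.
\begin{description}
\item[(S) Specification.] {\itshape There is an integer $g$, called the gap, such
that for any finite boxes $B_1,\dots,B_r$ at mutual distance at least~$g$ and any
$x^1,\dots,x^r\in X$, some $x\in X$ coincides with $x^k$ on~$B_k$ for every~$k$.}
\end{description}
For subshifts, this is the \emph{weak specification} of~\cite[Section~5]{LS99}.
\emph{Strong specification} requires in addition that $x$ can be chosen periodic,
with any period lattice that keeps the translates of the boxes apart.

Our first result says that \textbf{(S)} places no restriction at all on the
periodic points of an SFT.

\begin{thmA}
Let $d\ge5$, and let $Z$ be an SFT over~$\Z^d$, possibly empty. There is a
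non-empty SFT~$X$ over~$\Z^d$ with the following properties.
\begin{description}
\item[Specification.] $X$ satisfies \textup{\textbf{(S)}} with gap~$3$.
\item[Periodic points.] $X$ contains a subshift conjugate to~$Z$, and every
periodic point of~$X$ belongs to that subshift.
\end{description}
In particular, there is a non-empty SFT with specification and without periodic
points, so that weak specification does not imply strong specification for SFTs.
\end{thmA}

One might hope to recover the classical theory by assuming that periodic points
are dense. Our second result rules this out.

\begin{thmB}
Let $d\ge5$ and $0<\epsilon<1/2$. There are an SFT~$X$ over~$\Z^d$ with
$\htop(X)>0$ and a clopen set $\cO\subset X$ with the following properties.
\begin{description}
\item[Specification.] $X$ satisfies \textup{\textbf{(S)}} with gap~$3$, and its
periodic points are dense.
\item[Growth.] For every subgroup $\Gamma\subset\Z^d$ of finite index,
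\begin{equation}\label{e:growth}
|\Fix_\Gamma(X)|\le\exp\bigl(\epsilon\,\htop(X)\,[\Z^d:\Gamma]\bigr).
\end{equation}
\item[Distribution.] Every periodic measure~$\nu$ satisfies $\nu(\cO)\le\epsilon$,
and every measure of maximal entropy~$\mu$ satisfies $\mu(\cO)\ge1-\epsilon$.
\end{description}
\end{thmB}

\begin{remark}
In Theorem~B, periodic measures are not dense among invariant measures, and the
periodic orbit formula for the pressure fails already for the zero potential.
Moreover, the open set $\{\nu:\nu(\cO)>\epsilon\}$ contains every measure of
maximal entropy and no periodic measure. Hence the orbit measure of a point chosen
uniformly in $\Fix_{n\Z^d}(X)$ does not satisfy the large deviation lower bound
with the usual rate function $\htop(X)-h(\nu)$, along any sequence of periods.
\end{remark}

\begin{remark}
The closest published counterexamples relax either the finite type condition or
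the boundedness of the gap. Hochman~\cite{Hoc25} constructed strongly irreducible
subshifts without periodic points for all $d\ge2$; they are not of finite type.
Gangloff and Sablik~\cite{GS21} constructed aperiodic planar SFTs in which two
squares can be glued across a gap proportional to their size; see
also~\cite{ST26}. In Theorems~A and~B the shift is of finite type, the gap is
constant, and the number and arrangement of the boxes are arbitrary.
\end{remark}

\begin{remark}\label{r:SI}
Two cases are not settled here. The first is that of dimensions $3$ and~$4$. The
second is that of \emph{strong irreducibility}, the stronger condition in which
the boxes in \textbf{(S)} are replaced by arbitrary sets. This is the form in which
the question is stated in~\cite{HM10,CC12,Hoc25}, and it remains open: our shifts
are not strongly irreducible (Remark~\ref{r:notSI}). The two conditions behave
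differently with regard to periodic points. A strongly irreducible SFT with one
periodic point has a dense set of them~\cite{CC12}, whereas Theorem~A, applied to a
single fixed point, gives an infinite SFT with specification and exactly one
periodic point.
\end{remark}

\begin{remark}
The shift $X$ in Theorem~A is computed explicitly from~$Z$. The existence of a
periodic Wang tiling is undecidable~\cite{GK72}. Therefore, for $d\ge5$, the
existence of a periodic point is undecidable even among SFTs that are known to
satisfy \textbf{(S)} with gap~$3$.
\end{remark}

\begin{remark}
Apart from elementary facts about entropy and higher block presentations, the
proofs use one outside result: there is a finite set of Wang tiles that tiles the
plane, but not periodically~\cite{Berg66,Rob71}. The use of walls with T-junctions
to obtain gluing properties is familiar from the wire shifts of Boyle, Pavlov and
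Schraudner~\cite{BPS10,PS15}. The main technical point of the present paper is
Proposition~\ref{p:box}, by which suitably oriented walls must close up in high
dimension.
\end{remark}

Section~\ref{s:prologue} introduces wall systems and describes the idea.
Section~\ref{s:prelim} contains their elementary geometry, and
Section~\ref{s:closed} proves the rigidity property. In Section~\ref{s:shift} we
build the shifts and describe their periodic points. Theorems~A and~B are deduced
in Section~\ref{s:proofs}.

\section{Prologue: what must the local rules detect?}
\label{s:prologue}

Here is a naive way to glue patterns on separated boxes. Surround each box by a
wall, let the walls already present in the pattern end on the new one, and fill
the space between the boxes with an aperiodic background. No constraint is imposed
across a wall. Repeating this operation produces nested boxes, and the outermost
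region keeps the configuration from being periodic.

The difficulty is that being nested is not a local property. Local rules may also
admit periodic systems of walls in which each wall ends on other walls and no
region is outermost. If all regions are bounded, the background no longer prevents
periodicity. We shall see that this happens in the plane, but that in high
dimension it can happen only in the presence of a wall large enough to carry a
complete aperiodic tiling.

Let $m\ge2$. A \emph{direction} in $\Z^m$ is one of the vectors
$\pm e_1,\dots,\pm e_m$. Suppose that each nearest-neighbor edge of~$\Z^m$ is
either \emph{flat} or carries an \emph{arrow} from one of its ends to the other. An
arrow represents a unit piece of wall, crossed from the inside to the outside. For
a direction~$s$, set
\[
U_s=\{a\in\Z^m:\text{there is an arrow from $a$ to $a+s$}\}.
\]

\begin{definition}
Such an assignment $U$ is a \emph{wall system} if it satisfies the following
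condition.
\begin{description}
\item[(W)] For all orthogonal directions $s,t$ and all $a\in U_s$, one of the
following holds:
\begin{itemize}
\item[\textup{(i)}] $a+t\in U_s$, and the edge $\{a+s,\,a+s+t\}$ is flat;
\item[\textup{(ii)}] $a\in U_t$, and the edge $\{a+t,\,a+s+t\}$ is flat.
\end{itemize}
\end{description}
\end{definition}

In case~(i) the wall continues in the direction~$t$, and nothing is attached to its
outer side. In case~(ii) it ends on the inner side of another wall, at a corner or
at a T-junction. Note that (i) holds if $a+t\in U_s$, and (ii) holds if
$a+t\notin U_s$. Condition~\textbf{(W)} constrains the four edges of each unit
square, and it is void for a square whose edges are all flat.

\begin{example}[The basket weave]
At each site $(2i,2j)\in\Z^2$, center a bar of three sites, horizontal if $i+j$ is
even and vertical otherwise. Let the edges inside the bars be flat. Every other
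edge crosses a long side of exactly one bar; orient it into that bar. Up to
symmetry, every unit square looks like $\{0,1\}^2$, where the bottom edge is flat,
both vertical edges point down, and the top edge points left. Thus \textbf{(W)}
holds. This wall system is periodic, and it cuts the plane into bounded regions,
none of which is outermost.
\end{example}

\section{Preliminaries}
\label{s:prelim}

\subsection{Faces}

For a box $B\subset\Z^m$, let $I_k(B)$ be its projection on the $k$-th axis. For a
direction~$s$, the corresponding \emph{facet} is
\[
\partial_sB=\{a\in B:a+s\notin B\}.
\]
It is empty if $B$ is unbounded in the direction~$s$, and is a box otherwise. If
$s\perp t$, then $\partial_s\partial_tB=\partial_sB\cap\partial_tB$.

Fix a wall system on~$\Z^m$. Join two sites of $U_s$ when they differ by a
direction orthogonal to~$s$. A connected component of this graph is called a
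\emph{face with normal~$s$}. The normal is part of the data of a face. A face lies
in a hyperplane orthogonal to its normal. We shall often use the following
immediate consequence of the definition: \emph{two faces with the same normal and
a common site are equal}.

\begin{lemma}\label{l:face}
Let $F$ be a face with normal~$s$. Then $F$ is a box, and every edge with both ends
in $F+s$ is flat.
\end{lemma}

\begin{proof}
The second assertion follows from case~(i) of \textbf{(W)}.

For the first, we begin by showing that there are no site $a$ and orthogonal
directions $t,u$ with
\begin{equation}\label{e:nomax}
a+t\in U_u\quad\text{and}\quad a+u\in U_t.
\end{equation}
Assume \eqref{e:nomax}, and apply \textbf{(W)} to $a+t\in U_u$ and the
direction~$-t$. Case~(i) is impossible, since the edge $\{a+u,a+t+u\}$ is not flat.
Hence there is an arrow from $a+t$ to~$a$, and $\{a,a+u\}$ is flat. Exchanging $t$
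and~$u$, we find that $\{a,a+t\}$ is flat, a contradiction.

Now let $s,t,u$ be pairwise orthogonal and $a,a+t,a+u\in F$. If $a+t+u\notin U_s$,
then case~(ii) of \textbf{(W)} at $a+t$ and at $a+u$ gives~\eqref{e:nomax}. Thus,
whenever $F$ contains three corners of a unit square, it contains the fourth.

It follows that two consecutive orthogonal steps of a path in~$F$ can be exchanged
without leaving~$F$. A shortest path in $F$ between two given sites has no pair of
opposite steps, because a closest such pair could be brought together and
cancelled. All rearrangements of its steps therefore give paths in~$F$, and these
paths cover the smallest box containing the two sites. A set that contains the box
spanned by any two of its points is a box.
\end{proof}

\subsection{Complete families}

Let $F$ be a face with normal~$s$, and let $t\perp s$ be such that
$\partial_tF\ne\varnothing$. For $a\in\partial_tF$ we have $a+t\notin U_s$, so that
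$a\in U_t$ by \textbf{(W)}. The set $\partial_tF$ is a box in a hyperplane
orthogonal to~$t$. Hence it lies in a single face with normal~$t$, which we denote
by~$F^t$ and call a \emph{side} of~$F$. Thus
\begin{equation}\label{e:side}
\partial_tF\subset F^t,\qquad\text{and}\qquad
I_k(F)\subset I_k(F^t)\quad\text{whenever }e_k\perp t.
\end{equation}

\begin{definition}
A non-empty set of faces is a \emph{complete family} if it contains all sides of
its members. A box $B\ne\Z^m$ is \emph{closed} if each of its non-empty facets
$\partial_sB$ is a face with normal~$s$.
\end{definition}

We stress that the facets of a closed box must be whole faces, and not just parts
of faces. A statement such as $\partial_sB\in\cF$ always refers to the normal~$s$.

\begin{remark}\label{r:section}
Let $m\ge3$. The restriction of a wall system to a hyperplane
$\{a:a_k=c\}\simeq\Z^{m-1}$ is a wall system. Since sections of boxes are
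connected, its faces are exactly the non-empty sections of the faces whose normal
is orthogonal to~$e_k$. Taking sections commutes with $F\mapsto F^t$ for
$t\perp e_k$.
\end{remark}

\section{Existence of closed boxes}
\label{s:closed}

\subsection{Main result and consequence}

\begin{proposition}\label{p:box}
Let $\cF$ be a complete family of finite faces of a wall system on~$\Z^m$. Assume
one of the following:
\begin{itemize}
\item[\textup{(a)}] $m\ge3$, and $\cF$ is finite;
\item[\textup{(b)}] $m\ge4$, and both the wall system and $\cF$ are invariant
under~$N\Z^m$ for some $N\ge1$.
\end{itemize}
Then there is a finite box all of whose facets belong to~$\cF$.
\end{proposition}

The proof is given in Section~\ref{ss:proofbox}. We first derive the statement that
will be used later. A \emph{coordinate plane} is a set $a+\Z e_i+\Z e_j$ with
$i<j$.

\begin{corollary}\label{c:box}
Let $d\ge5$. Consider a wall system on~$\Z^d$ that is invariant under~$N\Z^d$, has
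at least one arrow, and has no face containing a coordinate plane. Then it has a
closed box~$B$ such that at most one of the intervals $I_k(B)$ equals~$\Z$, and all
the others have fewer than $N$ elements.
\end{corollary}

\begin{proof}
Let $F$ be a face with normal orthogonal to~$e_k$, and suppose that
$|I_k(F)|\ge N$. The faces $F$ and $F+Ne_k$ have the same normal, and they either
meet or are adjacent in the direction~$e_k$. So they are equal, and $I_k(F)=\Z$. By
assumption, this happens for at most one~$k$ for each face.

If all faces are finite, apply Proposition~\ref{p:box}(b) to the family of all
faces. Otherwise, choose $k$ such that the family of faces with $I_k(F)=\Z$ is
non-empty. This family is invariant under~$N\Z^d$, and it is complete
by~\eqref{e:side}. By Remark~\ref{r:section}, the sections of its members by
$\{a_k=0\}$ form an invariant complete family of finite faces in dimension
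$d-1\ge4$. Proposition~\ref{p:box}(b) gives a finite box $B'$ in that hyperplane
whose facets are such sections. Then $B=B'+\Z e_k$ is closed.

In both cases, each finite interval $I_j(B)$ equals $I_j(\partial_sB)$ for some
non-empty facet with $s\perp e_j$. By the first paragraph, it has fewer than $N$
elements.
\end{proof}

\subsection{Proof of Proposition~\ref{p:box}}
\label{ss:proofbox}

Set $\Gamma=\{0\}$ in case~(a) and $\Gamma=N\Z^m$ in case~(b). A site belongs to at
most $2m$ faces, so in both cases $\cF$ consists of finitely many $\Gamma$-orbits.
Passing to a subfamily, we may assume that $\cF$ is \emph{minimal} among
$\Gamma$-invariant complete families.

Call the directions $\pm e_m$ \emph{vertical} and the others \emph{horizontal}.
Since $m\ge3$, any two horizontal directions are either orthogonal to each other
or both orthogonal to a third horizontal direction. A finite box $B$ will be called
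a \emph{sleeve} if $\partial_uB\in\cF$ for all horizontal~$u$. We first show that
it is enough to find a sleeve, and then find one in each case.

\paragraph{Step 1: all facets of a sleeve belong to $\cF$.}
Let $B$ be a sleeve and $v$ a vertical direction. For horizontal~$u$, the face
$(\partial_uB)^v\in\cF$ contains $\partial_u\partial_vB$. For orthogonal horizontal
directions $u,u'$, the sets $\partial_u\partial_vB$ and $\partial_{u'}\partial_vB$
meet. Hence $(\partial_uB)^v$ does not depend on~$u$; call it~$H_v$. It is a box
containing $\partial_u\partial_vB$ and $\partial_{-u}\partial_vB$, so
\begin{equation}\label{e:cap}
\partial_vB\subset H_v.
\end{equation}
In particular, every edge joining $B$ to its complement carries an arrow.

We claim that a face $G$ that meets $B$ and is not contained in~$B$ is one of the
two faces~$H_v$. Let $s$ be its normal. There are sites $a\in G\cap B$ and
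$a+r\in G\setminus B$, with $r$ a direction orthogonal to~$s$. The edge
$\{a+s,a+s+r\}$ is flat by Lemma~\ref{l:face}, and $a+s+r\notin B$. Therefore
$a+s\notin B$, that is, $a\in\partial_sB$. If $s$ were horizontal, we would get
$G=\partial_sB\subset B$. So $s$ is vertical and $G=H_s$, as claimed.

Next we show that, for $G\in\cF$ and any side $G^t$ of~$G$,
\begin{equation}\label{e:noentry}
G^t\subset B\quad\Longrightarrow\quad G\subset B.
\end{equation}
Suppose that $G^t\subset B$ and $G\not\subset B$. Since $\partial_tG\subset B$, the
claim gives $G=H_v$ for a vertical~$v$, and so $t$ is horizontal. Choose a
horizontal $u\perp t$. By \eqref{e:cap} and the inclusion $\partial_tG\subset B$,
the boxes $G$ and $B$ have the same projection on the axis of~$u$. Hence
$\partial_uG$ meets $\partial_uB$. This gives $G^u=\partial_uB$, and therefore
$\partial_uG\subset B$. The two inclusions $\partial_tG\subset B$ and
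$\partial_uG\subset B$ imply $I_k(G)\subset I_k(B)$ for all~$k$, a contradiction.

Every $\Gamma$-translate of $B$ is a sleeve, and so satisfies~\eqref{e:noentry}.
Consider the set of faces in $\cF$ that are contained in no $\Gamma$-translate
of~$B$. It is $\Gamma$-invariant, it contains the sides of its members, and it is a
proper subset of~$\cF$. By minimality it is empty. Thus $H_v$ lies in a translate
of~$B$. Comparing side lengths in~\eqref{e:cap}, we obtain
$\partial_vB=H_v\in\cF$.

\paragraph{Step 2: a sleeve in case (a).}
Let $h$ be the largest height $a_m$ of a site $a$ in a member of~$\cF$, and let
$F\in\cF$ contain a site of height~$h$. If the normal of $F$ is vertical, all its
sites have height~$h$, and we replace $F$ by one of its sides. We may thus assume
that the normal of $F$ is horizontal. Then $T=F^{e_m}\in\cF$ has normal~$e_m$ and
lies at height~$h$.

Let $t$ be horizontal. The face $T^t$ contains $\partial_tT$ and has no site above
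height~$h$, so $\partial_tT\subset\partial_{e_m}T^t$. Consequently $(T^t)^{e_m}$
meets~$T$, hence equals~$T$, and $\partial_{e_m}T^t\subset T$. Since $T^t$ lies in
a hyperplane orthogonal to~$t$, we get $\partial_{e_m}T^t=\partial_tT$. In other
words,
\[
T^t=\{a-je_m:a\in\partial_tT,\ 0\le j\le\ell_t\}
\]
for some $\ell_t\ge0$. If $u\perp t$ is horizontal, then $(T^t)^u$ and $T^u$ both
contain $\partial_u\partial_tT$, so they are equal. By~\eqref{e:side},
$\ell_t\le\ell_u$. By symmetry, all the numbers $\ell_t$ have a common
value~$\ell$. The box $\{a-je_m:a\in T,\ 0\le j\le\ell\}$ is then a sleeve. Together
with Step~1, this proves case~(a) in every dimension $m\ge3$.

\paragraph{Step 3: a sleeve in case (b).}
The family $\cF$ contains faces with horizontal normal, and it has finitely many
orbits. Among these faces, choose $F$ with $|I_m(F)|$ maximal, and set $I=I_m(F)$.
Let $\cG\subset\cF$ consist of $F$ and all faces obtained from it by repeatedly
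taking sides in horizontal directions. By~\eqref{e:side} and maximality,
\begin{equation}\label{e:same}
I_m(G)=I\quad\text{for all }G\in\cG.
\end{equation}
Let $G\in\cG$, and let $t$ be horizontal and orthogonal to the normal of~$G$.
By~\eqref{e:same}, both $\partial_{e_m}G$ and $\partial_{e_m}G^t$ contain
$\partial_{e_m}\partial_tG$. Hence $G^{e_m}=(G^t)^{e_m}$. It follows that every
member of $\cG$ meets the single face~$F^{e_m}$. That face belongs to~$\cF$, so it
is finite. Therefore $\cG$ is finite.

Fix $c\in I$. By Remark~\ref{r:section}, the sections of the members of $\cG$ by
$\{a_m=c\}$ form a finite complete family of finite faces in dimension $m-1\ge3$.
By case~(a), there is a finite box $B'\subset\Z^{m-1}$ whose facets are such
sections. In view of~\eqref{e:same}, the box $B'\times I$ is a sleeve, and Step~1
concludes the proof.\qed

\section{Shifts with walls}
\label{s:shift}

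\subsection{The construction}

From now on $d\ge5$. Passing to a higher block presentation, we may take any SFT to
be defined by constraints on pairs of neighboring sites. The construction has two
inputs of this form. The first is an SFT $Z\subset\cA^{\Z^d}$, possibly empty. The
second is a planar SFT $Y\subset\cT^{\Z^2}$, some of whose symbols are declared
\emph{open}. We assume:
\begin{description}
\item[(O)] {\itshape $Y$ has a point in which all symbols are open, but no periodic
point with this property.}
\end{description}

A \emph{background symbol} is a family $\beta=(\beta_{ij})_{1\le i<j\le d}$ of
elements of~$\cT$, called its \emph{layers}. It is \emph{open} if all its layers are
open. We denote the set of background symbols by~$\cB$. Two symbols $\beta,\beta'$
in the disjoint union $\cA\sqcup\cB$, placed at $a$ and $a+e_k$, are
\emph{compatible} in the following two cases only:
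\begin{itemize}
\item both lie in $\cA$, and the rules of $Z$ allow this pair;
\item both lie in $\cB$, and for all $i<j$ the pair $(\beta_{ij},\beta'_{ij})$ is an
allowed horizontal pair of $Y$ if $k=i$, is an allowed vertical pair of $Y$ if
$k=j$, and satisfies $\beta_{ij}=\beta'_{ij}$ if $k\notin\{i,j\}$.
\end{itemize}
Let $\widehat Y\subset\cB^{\Z^d}$ be the set of configurations in which all
neighbors are compatible. These are exactly the configurations
\begin{equation}\label{e:layers}
\eta_{ij}(a)=y^{ij}(a_i,a_j),\qquad y^{ij}\in Y.
\end{equation}

\begin{definition}
The shift $X(Y,Z)$ consists of the pairs $(U,\xi)$, where $U$ is a wall system
on~$\Z^d$ and $\xi:\Z^d\to\cA\sqcup\cB$, such that:
\begin{description}
\item[(X1)] the symbols at the two ends of every flat edge are compatible;
\item[(X2)] the symbol at the head of every arrow is an open background symbol.
\end{description}
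\end{definition}

We record at each site~$a$ the symbol $\xi(a)$ and the states of the $d$ edges
$\{a,a+e_k\}$. Since \textbf{(W)}, \textbf{(X1)} and \textbf{(X2)} are local,
$X=X(Y,Z)$ is an SFT. Its points without arrows form a copy of
$Z\sqcup\widehat Y$. In particular, $X$ is non-empty.

\subsection{Specification}

\begin{lemma}\label{l:insert}
Let $\{B_k\}$ be a finite or infinite family of boxes at mutual distance at
least~$2$, and let $x^k\in X$. Let $\eta\in\widehat Y$ be open at all sites at
distance~$1$ from one of the boxes. Define $x$ as follows:
\begin{itemize}
\item on the sites of $B_k$ and on the edges with both ends in $B_k$, copy~$x^k$;
\item orient every edge with exactly one end in $B_k$ out of~$B_k$;
\item let all remaining edges be flat, and copy $\eta$ on all remaining sites.
\end{itemize}
Then $x\in X$.
\end{lemma}

\begin{proof}
Conditions \textbf{(X1)} and \textbf{(X2)} are immediate. To check \textbf{(W)},
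let $a\in U_s$ and $t\perp s$. The site $a$ lies in some~$B_k$, and the square
$\{a,a+s,a+t,a+s+t\}$ meets no other box. If $a+t\notin B_k$, then
$a+s+t\notin B_k$, and (ii) holds. If $a+t\in B_k$ and $a+s\notin B_k$, then again
$a+s+t\notin B_k$, and (i) holds. In the remaining case the square lies in~$B_k$,
and the condition is inherited from~$x^k$.
\end{proof}

\begin{proposition}\label{p:spec}
The shift $X(Y,Z)$ satisfies \textup{\textbf{(S)}} with gap~$3$.
\end{proposition}

\begin{proof}
By \textbf{(O)} and~\eqref{e:layers}, there is $\eta\in\widehat Y$ that is open
everywhere. If the boxes $B_k$ are at mutual distance at least~$3$, then the boxes
$B_k+\{0,1\}^d$ are at mutual distance at least~$2$. They contain all edges whose
states are recorded on~$B_k$. Apply Lemma~\ref{l:insert} to these larger boxes.
\end{proof}

\begin{remark}\label{r:notSI}
Lemma~\ref{l:insert}, applied to a half-space, gives a point of $X$ in which a whole
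hyperplane is a face. Since faces are boxes, no modification on a finite set can
make a hole in that face. Thus a large pattern without arrows cannot be inserted
there, and $X$ is not strongly irreducible.
\end{remark}

\subsection{Periodic points}

We now show that the walls of a periodic point can be removed one box at a time.

\begin{lemma}\label{l:erase}
Let $(U,\xi)\in X$ be fixed by $N\Z^d$ and have at least one arrow. Then there is
$(U',\xi')\in X$, fixed by~$N\Z^d$, whose arrows form a proper subset of those
of~$U$, and such that $\xi'(a)$ is an open background symbol whenever
$\xi'(a)\ne\xi(a)$.
\end{lemma}

\begin{proof}
Suppose that a face with normal $s$ contains a coordinate plane
$P=a+\Z e_i+\Z e_j$. All edges in $P+s$ are flat by Lemma~\ref{l:face}, and all
symbols there are open by \textbf{(X2)}. The layer $\xi_{ij}$ on $P+s$ is then a
periodic point of $Y$ with only open symbols, contrary to \textbf{(O)}. So
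Corollary~\ref{c:box} applies. Let $B$ be the closed box it provides, and set
$B^*=B+N\Z^d$. Because the finite intervals $I_k(B)$ have fewer than $N$ elements,
distinct $N\Z^d$-translates of $B$ are at distance at least~$2$.

The following edges are flat in $U$:
\begin{description}
\item[(F1)] every edge with both ends in $\partial_sB+s$;
\item[(F2)] the edges $\{a+s,a+s+t\}$ and $\{a+t,a+s+t\}$, for $s\perp t$ and
$a\in\partial_s\partial_tB$.
\end{description}
Indeed, \textbf{(F1)} is part of Lemma~\ref{l:face}. In \textbf{(F2)} we have
$a\in U_s$ and $a+t\notin U_s$, since $\partial_sB$ is a whole face. By
\textbf{(W)}, the edge $\{a+t,a+s+t\}$ is flat. The other edge is flat by symmetry.
By \textbf{(X1)} and \textbf{(X2)}, the ends of all these edges carry background
symbols.

\emph{Step 1: the walls.} Obtain $U'$ from $U$ by making flat every edge that has an
end in~$B^*$. This removes at least one arrow. A unit square disjoint from $B^*$ is
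unchanged. A unit square that meets a translate of $B$ has four, two or one of its
corners in it. Its edges with no end in that translate are flat, by \textbf{(F1)} in
the second case and by \textbf{(F2)} in the third. So all edges of the square are
flat in~$U'$. Hence $U'$ is a wall system.

\emph{Step 2: the symbols.} Set $\xi'=\xi$ outside~$B^*$. To define $\xi'$ on~$B$,
fix $i<j$. Call a direction $s$ \emph{passive} if it is orthogonal to $e_i$
and~$e_j$ and $\partial_sB\ne\varnothing$. Since $B$ is infinite along at most one
axis, there are at least $d-3\ge2$ axes whose two directions are both passive. The
layer $\xi_{ij}$ does not change along a flat edge in a passive direction.

For $a\in B$ and passive~$s$, let $\pi_s(a)\in\partial_sB+s$ be the first site
outside $B$ among $a+s,a+2s,\dots$. We claim that $\xi_{ij}(\pi_s(a))$ does not
depend on~$s$. Let $s\perp t$ be passive, and let $b\in\partial_s\partial_tB$ be the
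site that differs from $a$ only along the axes of $s$ and~$t$. Consider the path
made of straight segments
\[
\pi_s(a)\to b+s\to b+s+t\to b+t\to\pi_t(a).
\]
Its edges are flat by \textbf{(F1)} and \textbf{(F2)}, and they are parallel to $s$
or~$t$. So $\xi_{ij}$ is constant on it. Two opposite passive directions are both
orthogonal to a third, and the claim follows. We define
\[
\xi'_{ij}(a)=\xi_{ij}(\pi_s(a)),\qquad a\in B,\ s\text{ passive}.
\]
By \textbf{(X2)}, this symbol is open. We do the same for all pairs $i<j$ and in all
translates of~$B$. The definition involves no choices, so $(U',\xi')$ is fixed
by~$N\Z^d$.

\emph{Step 3: the rules.} The arrows of $U'$ have no end in~$B^*$, so \textbf{(X2)}
persists. By periodicity, it remains to check \textbf{(X1)} on an edge $\{a,a+r\}$
with $a\in B$. Both of its ends carry background symbols in~$\xi'$. Fix $i<j$, and
choose a passive direction $s\perp r$. We shall show that the parallel edge
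$\{\pi_s(a),\pi_s(a)+r\}$ is flat in~$U$, and that
\begin{equation}\label{e:copy}
\xi'_{ij}(a+r)=\xi_{ij}(\pi_s(a)+r).
\end{equation}
The constraint on this layer then follows from \textbf{(X1)} for $(U,\xi)$.

If $a+r\in B$, then $\pi_s(a+r)=\pi_s(a)+r$. This gives~\eqref{e:copy}, and the edge
is flat by \textbf{(F1)}. If $a+r\notin B$, then $a+r\notin B^*$, so
$\xi'(a+r)=\xi(a+r)$. The site $b=\pi_s(a)-s$ lies in $\partial_s\partial_rB$, so
the edge $\{b+s,b+s+r\}$ is flat by \textbf{(F2)}. The straight path from $a+r$
through $b+r$ to $b+r+s=\pi_s(a)+r$ is flat by \textbf{(F1)} and \textbf{(F2)}, and
it has the passive direction~$s$. This proves~\eqref{e:copy}.
\end{proof}

\begin{proposition}\label{p:periodic}
Let $(U,\xi)\in X(Y,Z)$ be a periodic point that does not belong to the copy
of~$Z$. Then there is a periodic point $\eta\in\widehat Y$ such that $\eta(a)$ is
open whenever $\eta(a)\ne\xi(a)$.
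\end{proposition}

\begin{proof}
If there are no arrows, take $\eta=\xi$. Otherwise, choose $N$ such that the point
is fixed by~$N\Z^d$, and apply Lemma~\ref{l:erase} repeatedly. There are finitely
many arrows modulo~$N\Z^d$, so we reach a periodic point $\eta$ without arrows. It
carries background symbols on the last box that was removed, so it lies
in~$\widehat Y$. Every change of symbol along the way produced an open symbol, which
gives the last assertion.
\end{proof}

\section{Proofs of Theorems A and B}
\label{s:proofs}

Fix a finite set $\cR$ of Wang tiles that admits a tiling of~$\Z^2$ but no periodic
one~\cite{Berg66,Rob71}.

\subsection{Proof of Theorem A}

Let $Y$ be the set of tilings by~$\cR$, and declare all tiles open. Then
\textbf{(O)} holds. By Proposition~\ref{p:spec}, the non-empty SFT $X=X(Y,Z)$
satisfies \textbf{(S)} with gap~$3$. By~\eqref{e:layers}, the shift $\widehat Y$ has
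no periodic points. Proposition~\ref{p:periodic} then shows that all periodic points
of $X$ lie in the copy of~$Z$.\qed

\subsection{A background with sparse windows}

For Theorem~B we need a planar shift whose periodic points can contain arbitrarily
large open squares, but only a small proportion of open symbols.

\begin{lemma}\label{l:windows}
For every integer $q\ge3$ there is a planar SFT~$Y$, with a set of open symbols,
that satisfies \textup{\textbf{(O)}} and has the following properties.
\begin{enumerate}
\item[\textup{(1)}] For every $L\ge1$, some point of $Y$ is fixed by $qL\Z^2$ and is
open on $\{0,\dots,L-1\}^2$.
\item[\textup{(2)}] In every periodic point of $Y$, open symbols have density at
most~$2/q$.
\end{enumerate}
\end{lemma}

\begin{proof}
A symbol is a quadruple $(u,v,w,\rho)\in(\Z/q\Z)^3\times\cR$, and it is open if
$u=v=0$. Writing $(m,n)$ for a site of~$\Z^2$, we impose the following rules:
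\begin{itemize}
\item $u$ depends only on $m$, $v$ only on $n$, and $w$ only on $m+n$;
\item $u(m+1)-u(m)$, $v(n+1)-v(n)$ and $w(m+n)-u(m)-v(n)$ belong to $\{0,1\}$;
\item the tiles $\rho$ at two neighboring open sites match.
\end{itemize}
These rules can be checked in $2\times2$ blocks. To obtain nearest-neighbor rules,
pass to the $2\times2$ block presentation, and call a block open if its lower left
symbol is open. This does not affect the assertions, so we keep the original
symbols.

Taking $u=v=w=0$ and a tiling~$\rho$ gives a point with only open symbols. In any
such point $\rho$ is a tiling, so the point is not periodic. This proves
\textbf{(O)}.

For~(1), take $u(m)=\lfloor m/L\rfloor$, $v(n)=\lfloor n/L\rfloor$ and
$w(k)=\lfloor k/L\rfloor$ modulo~$q$. The open sites form $L\times L$ squares, no two
of which are adjacent. Let $\rho$ be the $L\Z^2$-periodic repetition of a correctly
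tiled square on $\{0,\dots,L-1\}^2$.

For~(2), consider a periodic point. Lift $u,v$ to sequences
$\tilde u,\tilde v:\Z\to\Z$ with increments in $\{0,1\}$; these increments are
periodic. Let $c(m,n)\in\{0,1\}$ represent $w(m+n)-u(m)-v(n)$. When $(m,n)$ is
replaced by $(m+1,n-1)$, the integer $\tilde u(m)+\tilde v(n)+c(m,n)$ changes by at
most~$2$, and by a multiple of~$q$. As $q\ge3$, it depends only on $m+n$. Comparing
its values at $(m+k,n)$ and $(m,n+k)$, we find
\[
\bigl|\bigl(\tilde u(m+k)-\tilde u(m)\bigr)-\bigl(\tilde v(n+k)-\tilde v(n)\bigr)\bigr|\le1.
\]
Let $\alpha\in[0,1]$ be the mean increment of~$\tilde v$. Averaging over $n$ gives
\begin{equation}\label{e:balanced}
|\tilde u(m+k)-\tilde u(m)-k\alpha|\le1\qquad\text{for all }m,k.
\end{equation}
In particular, $\alpha$ is also the mean increment of~$\tilde u$.

If $\alpha=0$, then $u$ and $v$ are constant, and by \textbf{(O)} no site is open. If
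$\alpha>0$, then by~\eqref{e:balanced} the sequence $\tilde u$ takes each value at
most $1+1/\alpha$ times. On an interval of length~$k$ it takes $k\alpha/q+O(1)$
values that are divisible by~$q$. Hence $\{m:u(m)=0\}$ has density at most
$(1+\alpha)/q\le2/q$.
\end{proof}

\subsection{Proof of Theorem B}

Choose an integer $q\ge4/\epsilon$, and take $Y$ from Lemma~\ref{l:windows}. For an
integer $K\ge2$, let $Z$ be the nearest-neighbor SFT of all configurations
\[
a\mapsto\bigl(\rho(a_1,a_2),\kappa(a)\bigr)\in\cA=\cR\times\{1,\dots,K\},
\]
where $\rho$ is a tiling by $\cR$ and the colors $\kappa(a)$ are arbitrary. This
shift has no periodic points, and its entropy is at least $\log K$. Set
\[
X=X(Y,Z),\qquad\cO=\{(U,\xi)\in X:\xi(0)\in\cA\}.
\]
If the colors $\kappa$ are ignored, $X$ has at most $C=3^d(|\cB|+|\cR|)$ symbols,
and this number does not depend on~$K$. We fix $K$ so large that
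\begin{equation}\label{e:K}
\log C\le\frac\epsilon2\log K.
\end{equation}
Since $X$ contains a copy of~$Z$, we have $\htop(X)\ge\log K>0$.

\paragraph{Specification.}
Condition \textbf{(S)} holds by Proposition~\ref{p:spec}. To see that periodic
points are dense, let $x\in X$ and $n\ge1$, and set $L=2n+4$. By
Lemma~\ref{l:windows}(1) and a translation, there is $y\in Y$ that is fixed by
$qL\Z^2$ and open on $\{-n-1,\dots,n+2\}^2$. Define $\eta\in\widehat Y$
by~\eqref{e:layers} with all $y^{ij}=y$. It is fixed by $qL\Z^d$ and open on
$\{-n-1,\dots,n+2\}^d$. Apply Lemma~\ref{l:insert} to the $qL\Z^d$-translates of the
box $\{-n,\dots,n+1\}^d$, filled with the corresponding translates of~$x$. The result
is a periodic point of $X$ that coincides with $x$ on $\{-n,\dots,n\}^d$.

\paragraph{Distribution.}
Let $(U,\xi)\in X$ be periodic. It does not lie in the copy of~$Z$, so
Proposition~\ref{p:periodic} provides a periodic $\eta\in\widehat Y$. If
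$\xi(a)\in\cA$, then $\xi(a)\ne\eta(a)$, and so $\eta(a)$ is open. In the notation
of~\eqref{e:layers}, the symbol $y^{12}(a_1,a_2)$ is then open. The point $y^{12}$
is periodic, so Lemma~\ref{l:windows}(2) gives
\begin{equation}\label{e:density}
\nu(\cO)\le\frac2q\le\frac\epsilon2
\end{equation}
for the periodic measure $\nu$ on the orbit of $(U,\xi)$.

Let $\mu$ be a measure of maximal entropy. Its entropy is at most the Shannon entropy
of the symbol at the origin. That symbol carries a color only on~$\cO$, so
\[
\log K\le h(\mu)\le\log C+\mu(\cO)\log K.
\]
By~\eqref{e:K}, we obtain $\mu(\cO)\ge1-\epsilon/2$.

\paragraph{Growth.}
Let $\Gamma\subset\Z^d$ have finite index~$n$. A point of $\Fix_\Gamma(X)$ is
determined by its symbols at $n$ sites. By~\eqref{e:density}, at most $\epsilon n/2$
of them carry a color. Using~\eqref{e:K}, we conclude that
\[
|\Fix_\Gamma(X)|\le C^nK^{\epsilon n/2}\le K^{\epsilon n}
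\le\exp\bigl(\epsilon\,\htop(X)\,n\bigr),
\]
which is~\eqref{e:growth}.\qed

\subsection*{List of notation}
\addcontentsline{toc}{section}{List of notation}

\begin{longtable}{p{2.8cm}p{11.5cm}}
\textbf{(S)} & specification for families of boxes, Introduction\\
\textbf{(W)} & local rule for wall systems, Section~\ref{s:prologue}\\
\textbf{(O)} & hypothesis on the open symbols of $Y$, Section~\ref{s:shift}\\
\textbf{(X1)}, \textbf{(X2)} & local rules for the symbols, Section~\ref{s:shift}\\
$U_s$ & tails of the arrows with direction $s$\\
$I_k(B)$ & projection of a box on the $k$-th axis\\
$\partial_sB$ & facet of a box in the direction $s$\\
$F^t$ & side of a face $F$: the face with normal $t$ containing $\partial_tF$\\
$\cA$, $\cB$ & alphabet of $Z$, set of background symbols\\
$\widehat Y$ & background shift built from a planar shift $Y$, see~\eqref{e:layers}\\
$X(Y,Z)$ & shift with walls, Section~\ref{s:shift}\\
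$\cR$ & a fixed aperiodic set of Wang tiles
\end{longtable}

\end{document}
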